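\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\renewcommand{\d}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Global Hopf Bifurcation through Shock Formation\\ for 1D Quasilinear Wave Equations with Delay}
\author{Claude}
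\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study autonomous quasilinear wave equations
$$
\d_t^2u-\d_x\sigma(\d_xu)=b\big(x,\la,u(t,x),u(t-\tau(\la),x),\d_tu,\d_xu\big),\quad x\in(0,1),
$$
with a hardening stress law $\sigma$, and prove a global Hopf bifurcation theorem in the class of entropy solutions. The continuum of time-periodic solutions issuing from a Hopf point is unbounded, or meets a different stationary solution, or satisfies an index sum formula which forces it to reach another Hopf point. Damping is required only of the linearization at $u=0$, and only on average. No growth, sign or nonresonance condition is imposed on $b$ along the branch. An example with periodic boundary conditions shows that shocks do form on such branches and that the theorem is false for classical solutions. As an application, a damped string with delayed negative feedback has periodic solutions for all large delays, and their number grows at least linearly with the delay.

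The proof combines vanishing viscosity, compensated compactness and an equivariant degree argument. Its main new ingredient is a reverse H\"older inequality for exponential entropies, uniform in the viscosity. This inequality makes the amplitude, an $L^\infty$-quantity, continuous under $L^2$-convergence of uniformly bounded solutions.
\end{abstract}

\section{Introduction}

\subsection{The problem}

The subject of this paper is the quasilinear wave equation with delay
\begin{equation}\label{eq}
\d_t^2u-\d_x\sigma(\d_xu)=b\big(x,\la,u(t,x),u(t-\tau(\la),x),\d_tu,\d_xu\big),\quad x\in(0,1),
\end{equation}
under the boundary conditions
\begin{equation}\label{bc}
u(t,0)=\d_xu(t,1)=0.
\end{equation}
A typical stress law is $\sigma(w)=w+w^3$. The real parameter $\la$ may be the delay itself, and the case $\tau=0$ is allowed. The function $u=0$ is a solution for every $\la$.

Kmit and Recke \cite{KR} proved a local Hopf bifurcation theorem for the semilinear version of \eqref{eq}--\eqref{bc} and left the quasilinear case open. We address the quasilinear case together with the global question: what becomes of the periodic solutions when they are no longer small? For ODEs, delayed ODEs and parabolic PDEs the answer is the Alexander--Yorke alternative: the branch is unbounded or returns to a stationary solution. Three obstacles stand in the way of such a result for \eqref{eq}.

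First, the alternative is false for classical solutions. A branch can end in a gradient catastrophe while amplitude, period and parameter stay bounded (Theorem~\ref{thm:shock}). Hence one must admit shocks.

Second, the problem is not a compact perturbation of the identity. The Fredholm theory of \cite{KR} needs a nonresonance condition, and nothing controls that condition at large solutions.

Third, vanishing viscosity gives convergence of the gradients only in $L^p$ with $p<\infty$, whereas a general nonlinearity $b$ requires bounds in $L^\infty$. Viscous branches might escape to infinity in $L^\infty$ through thin spikes which are invisible in the limit. We show that the nonlinearity of $\sigma$ excludes this (Theorem~\ref{thm:amp}).

\subsection{Main results}

The following assumptions are in force everywhere:
\begin{itemize}
\item $\sigma\in C^\infty(\R)$ is odd, $\sigma'(0)=1$, $\sigma'''(0)>0$, and $\sigma''(w)>0$ for $w>0$;
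\item $\tau:\R\to\R$ is continuous;
\item $b:[0,1]\times\R^5\to\R$ and its first derivatives in the last four variables are continuous, and $b(x,\la,0,0,0,0)=0$.
\end{itemize}
We write
$$
c(w):=\sqrt{\sigma'(w)}\ge1,\qquad \Phi(w):=\int_0^wc(s)\,ds,\qquad b_j(x,\la):=\d_jb(x,\la,0,0,0,0),\quad j=3,\dots,6.
$$
After scaling time, a solution of period $2\pi/\om$ becomes a $2\pi$-periodic solution of
\begin{equation}\label{per}
\om^2\d_t^2u-\d_x\sigma(\d_xu)=b(x,\la,u,u_\theta,\om\d_tu,\d_xu),\qquad u_\theta(t,x):=u(t-\theta,x),\quad\theta:=\om\tau(\la).
\end{equation}
We encode \eqref{bc} by reflection. Thus $u$ is a function on $Q:=(\R/2\pi\Z)\times\T$, where $\T:=\R/4\Z$, with
\begin{equation}\label{sym}
u(t,-x)=-u(t,x),\qquad u(t,2-x)=u(t,x).
\end{equation}
Accordingly, $b$ is extended to non-integer $x$ by
\begin{align*}
b(-x,\la,u_1,u_2,v,w)&=-b(x,\la,-u_1,-u_2,-v,w),\\
b(2-x,\la,u_1,u_2,v,w)&=b(x,\la,u_1,u_2,v,-w).
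\end{align*}
Then $b_3,b_4,b_5$ are even and $b_6$ is odd about every integer. We put $z=(w,v):=(\d_xu,\om\d_tu)$ and define the \emph{amplitude}
$$
A(z):=\esssup_Q\big(|v|+|\Phi(w)|\big).
$$
An \emph{entropy pair} is a pair of smooth functions $\eta,q$ of $(w,v)\in\R^2$ with $q_w=-c^2\eta_v$ and $q_v=-\eta_w$.

\begin{defn}
A triple $(u,\om,\la)$ with $\om>0$ is an \emph{entropy solution} if $u$ is Lipschitz on $Q$, satisfies \eqref{sym}, solves \eqref{per} in distributions, and
$$
\om\d_t\eta(z)+\d_xq(z)\le\eta_v(z)\,b(x,\la,u,u_\theta,v,w)
$$
for every entropy pair such that $\eta$ is convex near the set $\{|v|+|\Phi(w)|\le A(z)\}$.
\end{defn}

Classical solutions are entropy solutions. The distance between two entropy solutions is
\begin{equation}\label{dist}
\|u-\tilde u\|_{L^2}+\|z-\tilde z\|_{L^2}+|A(z)-A(\tilde z)|+|\log(\om/\tilde\om)|+|\la-\tilde\la|.
\end{equation}
A set of solutions is bounded in this metric if and only if $\|u\|_{W^{1,\infty}}+\om+1/\om+|\la|$ is bounded on it.

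The eigenvalue problem for the linearization at $u=0$ is
\begin{equation}\label{evp}
T(\mu,\la)\phi:=-\phi''-b_6\phi'+\big(\mu^2-b_5\mu-b_4e^{-\mu\tau(\la)}-b_3\big)\phi=0,\qquad\phi(0)=\phi'(1)=0.
\end{equation}

\begin{defn}
A point $\xi=(\om,\la)$ of $\Xi:=(0,\infty)\times\R$ is \emph{characteristic} if $ik\om$ is an eigenvalue of \eqref{evp} for some $k\in\Z$. It is a \emph{Hopf point} if it is an isolated characteristic point and
\begin{equation}\label{diss}
\int_0^1b_5(x,\la)\,dx<0.
\end{equation}
Let $\xi_0=(\om_0,\la_0)$ be a Hopf point and $k\ge1$. Count, with algebraic multiplicity, the eigenvalues with positive real part in a small fixed square centered at $ik\om_0$. The \emph{crossing number} $\chi_k(\xi_0)$ is this count at $\la_0+\de$ minus the count at $\la_0-\de$, for small $\de>0$. Further, $\iota(\xi_0)=\pm1$ denotes the Leray--Schauder degree of $(1-\d_x^2)^{-1}T(0,\la_0)$.
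\end{defn}

Zero is not an eigenvalue at a Hopf point, since otherwise $(\om,\la_0)$ would be characteristic for all $\om$. Hence $\iota$ is well defined. We identify $\xi\in\Xi$ with the trivial solution $(0,\xi)$. Let $\ZZ$ be the closure, within the set of entropy solutions, of the set consisting of all non-stationary entropy solutions and all Hopf points.

\begin{thm}\label{thm:main}
Let $\CC$ be a connected component of $\ZZ$ which contains a Hopf point. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $\|u\|_{W^{1,\infty}}+\om+1/\om+|\la|$ is unbounded on $\CC$.
\item[(ii)] $\CC$ contains a stationary solution which is not a Hopf point.
\item[(iii)] $\CC$ is compact, it contains finitely many Hopf points $\xi_1,\dots,\xi_m$, and
\begin{equation}\label{sum}
\sum_{j=1}^m\iota(\xi_j)\chi_k(\xi_j)=0\quad\mbox{for every }k\ge1.
\end{equation}
\end{itemize}
\end{thm}

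In particular, the usual hypotheses of local Hopf bifurcation already produce a global branch.

\begin{cor}\label{cor}
Suppose that \eqref{diss} holds at $\la=\la_0$, that $\om_0>0$, and that
\begin{itemize}
\item[\bf(A1)] $i\om_0$ is an algebraically simple eigenvalue of \eqref{evp} at $\la=\la_0$;
\item[\bf(A2)] $ik\om_0$ is not an eigenvalue at $\la=\la_0$ for integers $k\ne\pm1$;
\item[\bf(A3)] the eigenvalue $\mu(\la)$ continuing $i\om_0$ has nonzero real parts of opposite signs on the two sides of $\la_0$.
\end{itemize}
Then $(\om_0,\la_0)$ is a Hopf point and a limit of non-stationary entropy solutions. Its component satisfies (i) or (ii), or it contains a second Hopf point with $\chi_1\ne0$.
\end{cor}

Our application concerns a damped string with delayed negative feedback,
\begin{equation}\label{string}
\d_t^2u-\d_x\sigma(\d_xu)+\gamma\d_tu+f(u(t-\tau,x))=0,
\end{equation}
with the boundary conditions \eqref{bc} and with $\la=\tau$. Put $\kappa_j:=(j-\frac12)^2\pi^2$ for $j\ge1$.

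\begin{thm}\label{thm:string}
Let $\gamma>0$ and $\sigma(w)/w\to\infty$ as $w\to\infty$. Let $f\in C^1(\R)$ have bounded derivative and satisfy $sf(s)\ge0$ and $\beta:=f'(0)>\pi^2/4$. Let $\nu_*$ be the smallest positive number which solves one of the equations $(\kappa_j-\nu^2)^2+\gamma^2\nu^2=\beta^2$. Then:
\begin{itemize}
\item[(i)] For each integer $l\ge1$ some component of $\ZZ$ contains a Hopf point, lies in $\{2\pi l<\om\tau<2\pi(l+1)\}$, and attains every delay $\tau\ge2\pi(l+1)/\nu_*$.
\item[(ii)] A non-stationary periodic entropy solution exists for every $\tau\ge4\pi/\nu_*$, except possibly for the discrete set of delays at which \eqref{evp} has an imaginary eigenvalue.
\item[(iii)] There are $c_0,C_0>0$ such that, for every $\tau>0$, there are at least $c_0\tau-C_0$ non-stationary periodic entropy solutions which are not time shifts of one another.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} remains true for periodic boundary conditions and within the class of traveling waves (Section~\ref{sec:other}). In that setting we prove that shocks cannot be avoided.

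\begin{thm}\label{thm:shock}
Consider traveling waves of
\begin{equation}\label{roll}
\d_t^2u-\d_x\big(\d_xu+(\d_xu)^3\big)=\tfrac34u-\d_tu-\la\d_xu,\qquad x\in\R/2\pi\Z.
\end{equation}
The point $(\om,\la)=(\frac12,\frac12)$ is a Hopf point with $\chi_1=\pm1$. Its component in the set of $C^1$-smooth members of $\ZZ$ is bounded and contains no other stationary solution. Its component in $\ZZ$ contains solutions with discontinuous gradient.
\end{thm}

\begin{rem}
Condition \eqref{diss} is the nonresonance condition of \cite{KR}, taken with the sign of damping. A variable speed $a(x)$ in the linearization, as in \cite{KR}, is removed by the substitution $dy=dx/a(x)$. For the opposite sign in \eqref{diss}, time reversal gives the same results with reversed entropy inequalities.

As usual in global Hopf theory, $2\pi/\om$ need not be the minimal period. We prove neither uniqueness nor stability of the solutions. Our argument uses the nonlinearity of $\sigma$ and does not cover semilinear equations.
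\end{rem}

The paper proceeds as follows. Section~\ref{sec:visc} introduces the viscous regularization. Section~\ref{sec:amp} contains the amplitude estimate and the resulting compactness theorem. Section~\ref{sec:small} deals with solutions near $u=0$. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:index}, and Theorem~\ref{thm:string} in Section~\ref{sec:string}. Section~\ref{sec:other} treats other boundary conditions and proves Theorem~\ref{thm:shock}.

\subsection{Remarks on related work}

Global Hopf bifurcation goes back to Alexander and Yorke \cite{AY} and to Chow and Mallet-Paret \cite{CM}. For parabolic and delay equations, and for index sum formulas, see \cite{EGKW,Fi,GM,IV}.

For wave equations, local Hopf theorems are proved in \cite{KR14,KR,KP} in the semilinear case, and in \cite{KA} for parabolic-hyperbolic equations. Craig \cite{Cr} developed a local bifurcation theory for periodic solutions of nonlinear dissipative hyperbolic equations. The global results known to us rely on special structure. In \cite{KWX} a linear transmission line with a nonlinear boundary condition is reduced to a neutral equation. In \cite{GGK} the equation is semilinear, the nonlinearity contains no derivatives, and the frequency is a fixed rational number. We know of no earlier global Hopf theorem for quasilinear hyperbolic equations.

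Our stress laws belong to the class for which DiPerna \cite{DiP} proved convergence of the vanishing viscosity method. Feireisl \cite{Fe} used this method to find periodic weak solutions of \emph{non-autonomous} quasilinear telegraph equations. There the period is prescribed, and $L^\infty$-bounds come from invariant regions, which need structural conditions on the lower order terms.

The proof of Theorem~\ref{thm:amp} uses Lax's exponential entropies \cite{Lax} (for their convexity see \cite{Da87}), the interaction identity used by Golse and Perthame \cite{GP}, and Moser's iteration. Related $L^\infty$-estimates were obtained by De Giorgi's method for scalar laws \cite{Si} and for the isentropic Euler system with $\gamma=3$ \cite{Go}. Regularity and decay of bounded solutions to genuinely nonlinear $2\times2$ systems are studied in \cite{AMT,Ta}. Our system is not genuinely nonlinear at $w=0$, and we need uniformity in the viscosity.

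In Section~\ref{sec:string}, the exclusion of periods dividing the delay is a standard device (cf.\ \cite{CM}), and the counting resembles the reappearance of periodic orbits in \cite{YP}. Equation \eqref{roll} is modeled on roll waves \cite{Dr}.

\section{The viscous first-order system}\label{sec:visc}

We write $\av{\cdot}$ for the mean over $Q$ and $\|\cdot\|_p$ for the corresponding $L^p$-norms. Let $X^s$ be the Hilbert space of real functions $u=\sum\hat u_{kj}e^{ikt+i\pi jx/2}$ which satisfy \eqref{sym} and
$$
\sum(1+|k|+j^2)^{2s}|\hat u_{kj}|^2<\infty.
$$
For $s>3/4$, finiteness of this sum implies that the function is continuous. Put $D_\eps:=\om\d_t-\eps\d_x^2$.

For $0<\eps\le1$, an \emph{$\eps$-solution} is a triple $(u,\om,\la)$ with $u\in X^2$ such that $z=(w,v):=(\d_xu,D_\eps u)$ satisfies
\begin{equation}\label{sys}
D_\eps w=\d_xv,\qquad D_\eps v=\d_x\sigma(w)+g,\qquad g:=b(x,\la,u,u_\theta,v,w).
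\end{equation}
A \emph{$0$-solution} is an entropy solution. For $\eps=0$, all terms below which carry a factor $\eps$ are omitted. We regard $\eps$-solutions as points $(u,z,\om,\la)$ of the space $\mathcal Y:=L^2\times L^\infty\times\Xi$ with the metric \eqref{dist}. Time shifts act isometrically on $\mathcal Y$, with continuous orbits.

For an entropy pair, define the dissipation $\DD_\eta$ by
\begin{equation}\label{bal}
\om\d_t\eta(z)+\d_x\big(q(z)-\eps\d_x\eta(z)\big)=\eta_v(z)g-\DD_\eta .
\end{equation}
If $\eps>0$, the chain rule gives $\DD_\eta=\eps\nabla^2\eta(\d_xz,\d_xz)$. For every $\eps\ge0$ and convex $\eta$, therefore, $\DD_\eta$ is a nonnegative measure with $\av{\DD_\eta}=\av{\eta_vg}$. The energy $\eta_0:=v^2/2+\int_0^w\sigma$ satisfies $\nabla^2\eta_0\ge I$, whence
\begin{equation}\label{energy}
0\le\eps\|\d_xz\|_2^2\le\av{\DD_{\eta_0}}=\av{vg}.
\end{equation}
Testing the second equation of \eqref{sys} with $hu$, where $h\in C^1(\T)$, and using $\om\d_tu=v+\eps\d_xw$, we get
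\begin{equation}\label{virial}
\av{h(\sigma(w)w-v^2)}=\av{hgu-h'\sigma(w)u}+\eps\av{hv\d_xw-\d_xv\,\d_x(hu)}.
\end{equation}
Finally, $\d_xu=w$ and $\om\d_t\int u\,dx=\int v\,dx$. Hence $\|u\|_\infty\le C(\|u\|_2+\|z\|_\infty)$ if $\om$ is bounded below. In particular, $u$ and $g$ are uniformly bounded on bounded sets of $\eps$-solutions.

\section{The amplitude estimate and compactness}\label{sec:amp}

\subsection{A reverse H\"older inequality}

\begin{thm}\label{thm:amp}
For every $M>0$ there is $C$ such that the following holds. If $0\le\eps\le1$ and an $\eps$-solution satisfies $\|z\|_\infty,\|g\|_\infty,\om,1/\om\le M$, then
\begin{equation}\label{amp}
A(z)\le\frac1p\log\big\langle e^{p(|v|+|\Phi(w)|)}\big\rangle+C\,\frac{1+\log p}{p}\qquad\mbox{for all }p\ge1.
\end{equation}
\end{thm}

We split the proof into three claims. Constants depend only on $M$ and $\sigma$. Set
$$
N:=v+|\Phi(w)|,\qquad m(p):=\av{e^{pN}}.
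$$
If $Y''=p^2c^2Y$, then $\eta=e^{pv}Y(w)$ and $q=-e^{pv}Y'(w)/p$ form an entropy pair. Let $E_p$ and $O_p$ be the solutions with $(Y,Y')(0)=(1,0)$ and $(Y,Y')(0)=(0,p)$, respectively. They are even and odd. Denote the corresponding pairs by $(\eta_p,q_p)$ and $(\tilde\eta_p,\tilde q_p)$.

\begin{claim}\label{cl1}
Each of the entropies $\eta_p$, $\eta_p\pm\tilde\eta_p$ is nonnegative and convex on $\R^2$ and satisfies $|q|=|\eta_w|/p\le c\,\eta$. For $|w|\le M$ and $p\ge1$,
\begin{gather}
C^{-1}e^{pN}\le\eta_p\le Ce^{pN},\qquad \nabla^2\eta_p\ge C^{-1}e^{pN}I,\label{e1}\\
q_p\tilde\eta_{2p}-\eta_p\tilde q_{2p}\ge C^{-1}p^{-2}e^{3pN}.\label{e2}
\end{gather}
\end{claim}

\begin{proof}[Proof of Claim]
By parity it suffices to consider $w\ge0$. There $h:=c'/(2c)\ge0$, and $w/C\le h\le C$ on $[0,M]$. The functions $P:=cY+Y'/p$ and $R:=cY-Y'/p$ satisfy
$$
P'=pcP+h(P+R),\qquad R'=-pcR+h(P+R).
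$$
For $\eta=e^{pv}Y$ and $\zeta\in\R^2$ one computes
\begin{equation}\label{hess}
\nabla^2\eta(\zeta,\zeta)=\frac{p^2e^{pv}}{2c}\big(P(\zeta_2+c\zeta_1)^2+R(\zeta_2-c\zeta_1)^2\big).
\end{equation}
The system for $(P,R)$ preserves nonnegativity. For $E_p$, $E_p+O_p$ and $E_p-O_p$ the initial values are $(1,1)$, $(2,0)$ and $(0,2)$. Since $Y=(P+R)/(2c)$ and $Y'/p=(P-R)/2$, the first assertion follows.

The quotient $\rho:=R/P$ obeys
$$
\rho'=-2pc\rho+h(1-\rho^2),\qquad P'/P=pc+h(1+\rho).
$$
For $E_p$ and $O_p$ we have $P(0)=1$ and $\rho(0)=\pm1$. Hence $|\rho|\le1$ and $e^{p\Phi}\le P\le c\,e^{p\Phi}$.

Let $\rho_1$ belong to $E_p$. Then $0\le\rho_1\le1$, and $\rho_1'\ge-Cp\rho_1+w/C$ on $[0,M]$. This gives $\rho_1\ge e^{-C}$ for $w\le1/p$. For $w\ge1/p$ it gives $\rho_1'\ge-Cp\rho_1+1/(Cp)$. Therefore
$$
\rho_1\ge C^{-1}p^{-2}\quad\mbox{on }[0,M].
$$
Together with \eqref{hess} this proves \eqref{e1}.

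Let $\rho_2$ belong to $O_{2p}$, and put $r:=\rho_1-\rho_2$. Then
$$
r'=-\big(4pc+h(\rho_1+\rho_2)\big)r+2pc\rho_1,\qquad r(0)=2.
$$
Thus $r>0$ and $r'\ge-Cpr+1/(Cp)$, so that $r\ge C^{-1}p^{-2}$. The left-hand side of \eqref{e2} equals $e^{3pv}P_1P_2\,r/(2c)$, where $P_1$ and $P_2$ belong to $E_p$ and $O_{2p}$. This proves \eqref{e2}.
\end{proof}

\begin{claim}\label{cl2}
For $i=1,2$ let $0\le e_i\in L^\infty(Q)$ and $F_i\in L^2(Q)$. Suppose that $n_i:=\om\d_te_i+\d_xF_i$ is a finite measure and that $|\int F_i\,dx|\le C\int e_i\,dx$ for almost all $t$. Put $a_i:=\av{e_i}+\av{|n_i|}$. Then
$$
\esssup_t\int e_i\,dx\le Ca_i,\qquad |\av{F_1e_2-e_1F_2}|\le Ca_1a_2 .
$$
\end{claim}

\begin{proof}[Proof of Claim]
Mollification preserves the hypotheses and does not increase $a_i$, so we may assume smoothness. The first estimate follows from $\om\frac d{dt}\int e_i\,dx=\int n_i\,dx$.

Let $S$ be a bounded function on $\T$ with $S'=\de_0-1/|\T|$, and let $J(t):=\iint S(x-y)e_1(t,x)e_2(t,y)\,dx\,dy$. Then
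\begin{align*}
\om J'={}&\int(F_1e_2-e_1F_2)\,dx-\frac1{|\T|}\Big(\int F_1\,dx\int e_2\,dx-\int e_1\,dx\int F_2\,dx\Big)\\
&+\iint S(x-y)\big(n_1(t,x)e_2(t,y)+e_1(t,x)n_2(t,y)\big)\,dx\,dy .
\end{align*}
Integrate over a period and use the first estimate.
\end{proof}

\begin{claim}\label{cl3}
For all $p\ge1$ we have $m(3p)\le Cp^6m(p)m(2p)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\eta$ be one of $\eta_p$, $\eta_p\pm\tilde\eta_p$. Then $\eta_v=p\eta$ and $0\le\eta\le2\eta_p$, so $\av{\DD_\eta}=p\av{\eta g}\le Cp\,m(p)$. By \eqref{bal}, Claim~\ref{cl2} applies to $e=\eta(z)$ and $F=q(z)-\eps\d_x\eta(z)$, with $a\le Cp\,m(p)$. Moreover, \eqref{e1} yields $\eps\av{e^{pN}|\d_xz|^2}\le Cp\,m(p)$. For $\eps>0$ the Cauchy--Schwarz inequality then gives
\begin{equation}\label{grad}
\av{e^{pN}|\d_xz|}\le C(p/\eps)^{1/2}m(p).
\end{equation}

Apply Claim~\ref{cl2} to $\eta_p$ and to each of $\eta_{2p}\pm\tilde\eta_{2p}$, and subtract. By \eqref{e2} and an integration by parts,
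$$
C^{-1}p^{-2}m(3p)\le Cp^2m(p)m(2p)+2\eps\,|\av{\tilde\eta_{2p}\,\d_x\eta_p}|.
$$
We have $|\tilde\eta_{2p}\,\d_x\eta_p|\le Cp\,e^{3pN}|\d_xz|$. By \eqref{grad}, the last term is therefore at most $C\eps^{1/2}p^{3/2}m(3p)$. It can be absorbed on the left if $\eps p^7\le\de$, where $\de>0$ depends only on $M$ and $\sigma$. This proves the claim in that case, which includes $\eps=0$.

If $\eps p^7>\de$, we use the one-dimensional Sobolev inequality, the first estimate of Claim~\ref{cl2}, and \eqref{grad}:
\begin{align*}
m(3p)\le C\av{\eta_p\eta_{2p}}&\le C\Big(\esssup_t\int\eta_p\,dx\Big)\av{\eta_{2p}+|\d_x\eta_{2p}|}\\
&\le Cp\,m(p)\cdot p^{3/2}\eps^{-1/2}m(2p).
\end{align*}
Since $\eps^{-1/2}\le Cp^{7/2}$, the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amp}]
Claim~\ref{cl3} and the inequality $m(2p)^2\le m(p)m(3p)$ give $m(3p)\le Cp^{12}m(p)^3$, that is,
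$$
\frac{\log m(3p)}{3p}\le\frac{\log m(p)}p+\frac{\log C+12\log p}{3p}.
$$
Iterate along $p,3p,9p,\dots$ and use that $p^{-1}\log m(p)\to\esssup N$ as $p\to\infty$. This bounds $\esssup N$ by the right-hand side of \eqref{amp}. Since $\sigma$ is odd, the same argument applies to $-z$ with the source $-g$. It bounds $\esssup(-v+|\Phi(w)|)$.
\end{proof}

\subsection{Compactness}

We use two known results.

\emph{Murat's lemma} \cite{Mu}. Suppose that a sequence is bounded in $W^{-1,\infty}(Q)$ and is the sum of a precompact sequence in $H^{-1}(Q)$ and a bounded sequence of measures. Then it is precompact in $H^{-1}(Q)$.

\emph{DiPerna's theorem} \cite{DiP} (see also \cite{Da,Gr}). Let $\sigma$ be smooth with $\sigma'>0$ and $w\sigma''(w)>0$ for $w\ne0$, and let $\om>0$. Suppose that $z_n$ is bounded in $L^\infty$ and that $\om\d_t\eta(z_n)+\d_xq(z_n)$ is precompact in $H^{-1}_{\rm loc}$ for every entropy pair. Then a subsequence of $z_n$ converges almost everywhere.

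\begin{lemma}\label{lem:comp}
Let $\eps_n\ge0$ and $\eps_n\to0$. Every sequence of $\eps_n$-solutions which is bounded in $\mathcal Y$ has a subsequence which converges in $\mathcal Y$ to an entropy solution. In particular, closed bounded sets of entropy solutions are compact.
\end{lemma}

\begin{proof}
We may assume $(\om_n,\la_n)\to(\om,\la)\in\Xi$. The functions $u_n,z_n,g_n$ are uniformly bounded. By \eqref{energy}, so are $\av{\DD_{\eta_0}}$ and $\eps_n\|\d_xz_n\|_2^2$.

For any entropy $\eta$ and large $C$, the entropies $C\eta_0\pm\eta$ are convex on a given ball. Hence $|\DD_\eta|\le C\DD_{\eta_0}$. Also, $\eps_n\d_x^2\eta(z_n)$ and $(\om_n-\om)\d_t\eta(z_n)$ tend to zero in $H^{-1}$. By \eqref{bal} and the two quoted results, $z_n\to z$ almost everywhere along a subsequence.

Since $\om_n\d_tu_n=v_n+\eps_n\d_xw_n$, the sequence $u_n$ is bounded in $H^1$. So we may assume $u_n\to u$ in $L^2$, and then $z=(\d_xu,\om\d_tu)$. The delayed terms converge in $L^2$ too. Hence $g_n\to b(x,\la,u,u_\theta,v,w)$ in $L^2$, and $u$ solves \eqref{per}.

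Almost everywhere convergence gives $A(z)\le\liminf A(z_n)$. For fixed $p$, Theorem~\ref{thm:amp} and dominated convergence give
$$
\limsup A(z_n)\le A(z)+C(1+\log p)/p .
$$
Letting $p\to\infty$, we obtain $A(z_n)\to A(z)$. Finally, let $\eta$ be convex near $\{|v|+|\Phi(w)|\le A(z)\}$. Then $\DD_\eta\ge0$ for the $n$th solution once $n$ is large, and this inequality passes to the limit.
\end{proof}

\section{Solutions near the trivial solution}\label{sec:small}

This is the only section in which \eqref{diss} enters the estimates.

\begin{lemma}\label{lem:small}
Let \eqref{diss} hold at $\xi_0=(\om_0,\la_0)$, and let $\eps_n\ge0$, $\eps_n\to0$. Consider $\eps_n$-solutions with $u_n\ne0$ which converge in $\mathcal Y$ to $(0,\xi_0)$, and put $\de_n:=\|u_n\|_2+\|z_n\|_2$.

Then a subsequence of $u_n/\de_n$ converges in $L^2$ to a nonzero solution of the linearization of \eqref{per} at $(0,\xi_0)$. In particular, $\xi_0$ is characteristic. If the $u_n$ are stationary, then zero is an eigenvalue at $\la_0$.

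The same is true if $\sigma$ and $b$ are replaced by their linearizations at zero.
\end{lemma}

\begin{proof}
We omit the index $n$ and evaluate the $b_j$ at $\la_0$. Since $\|u\|_\infty+\|z\|_\infty\to0$, we have in $L^2$
$$
g=b_3u+b_4u_\theta+b_5v+b_6w+o(\de),\qquad\sigma(w)=w+o(\de).
$$
By \eqref{energy}, $\eps\|\d_xz\|_2^2\le C\de^2$, so $u/\de$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a solution $U$ of the linearized problem. The $k$th Fourier coefficient of $U$ in $t$ lies in the kernel of $T(ik\om_0,\la_0)$. It remains to show that $U\ne0$.

Suppose that $U=0$, so that $\|u\|_2=o(\de)$. Put $r_\pm:=v\pm w$. Then \eqref{virial} yields
\begin{equation}\label{null}
\av{h\,r_+r_-}=o(\de^2)
\end{equation}
for $h\in C^1(\T)$. By uniform approximation, \eqref{null} holds for all continuous $h$.

The entropies $\eta_\pm:=\eta_0\pm vw$ are convex because $c\ge1$. They satisfy $\d_v\eta_\pm=r_\pm$, and their fluxes are $q_\pm=\mp\frac12r_\pm^2+O(|z|^4)$. Let $-\gamma_\pm$ be the mean of $b_5\pm b_6$ over $\T$. Since $b_6$ is odd, $\gamma_+=\gamma_-=-\int_0^1b_5\,dx>0$. The functions
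$$
\psi_\pm(x):=\exp\Big(\pm\int_0^x(b_5\pm b_6+\gamma_\pm)\,dy\Big)
$$
are positive and Lipschitz on $\T$, and $\mp\psi_\pm'+(b_5\pm b_6)\psi_\pm=-\gamma_\pm\psi_\pm$.

Test \eqref{bal} for $\eta_\pm$ with $\psi_\pm$. The viscous term is $O(\eps^{1/2}\de^2)$, and $2g=(b_5+b_6)r_++(b_5-b_6)r_-+o(\de)$. We obtain
$$
\gamma_\pm\av{\psi_\pm r_\pm^2}\le\av{\psi_\pm(b_5\mp b_6)\,r_+r_-}+o(\de^2).
$$
Adding the two inequalities gives $\|z\|_2^2\le C\av{h\,r_+r_-}+o(\de^2)$ with
$$
h=(\psi_++\psi_-)b_5+(\psi_--\psi_+)b_6 .
$$
This function is continuous. Indeed, $b_5$ is continuous, $b_6$ can jump only at integers, and $\psi_+/\psi_-=\exp\big(2\int_0^x(b_5+\gamma_+)\,dy\big)$ equals $1$ there. Now \eqref{null} implies $\|z\|_2=o(\de)$, which contradicts the definition of $\de$.

We did not use that $\sigma''\ne0$, so the proof applies to the linearized problem as well.
\end{proof}

\section{The index sum formula}\label{sec:index}

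\subsection{An abstract sum formula}

The next lemma is a version of the sum formula of $S^1$-degree theory \cite{EGKW,GM,IV}. We include a proof of the exact form we need. The setting is the following.
\begin{itemize}
\item $X$ is a real Hilbert space with an orthogonal $S^1$-action. The subspace $X_0$ consists of the fixed points, and $X_k$ is the complex subspace on which $\varphi$ acts as $e^{ik\varphi}$.
\item $\Pi_n$ are equivariant orthogonal projections of finite rank which increase to $I$.
\item $K:X\times\Xi\to X$ is equivariant and completely continuous. Locally uniformly in $\xi$ we have $K(u,\xi)=L(\xi)u+o(\|u\|)$, where $L$ is norm continuous.
\item $\OO\subset X\times\Xi$ is open, invariant and bounded, and its projection to $\Xi$ is relatively compact.
\item $R_1,\dots,R_m\subset\Xi$ are disjoint closed rectangles with $\{0\}\times R_j\subset\OO$.
\end{itemize}

\begin{lemma}\label{lem:abs}
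Assume that
\begin{itemize}
\item[(a)] the equation $u=K(u,\xi)$ has no solution on $\d\OO$ with $u\ne0$, and no solution in $\overline\OO$ with $0\ne u\in X_0$;
\item[(b)] $I-L(\xi)$ is invertible whenever $(0,\xi)\in\overline\OO$ and $\xi\notin\bigcup\operatorname{int}R_j$, and it is invertible on $X_0$ for $\xi\in\bigcup R_j$.
\end{itemize}
Let $s_j$ be the sign on $R_j$ of the determinant of $I-\Pi_nL$ on $\Pi_nX_0$. Let $W_{jk}$ be the winding number along $\d R_j$ of the complex determinant of $I-\Pi_nL$ on $\Pi_nX_k$. Then, for large $n$,
$$
\Sigma_k:=\sum_js_jW_{jk}=0\quad\mbox{for all }k\ge1.
$$
\end{lemma}

\begin{proof}
By (b) we can choose $\varrho>0$ with two properties. First, $\{\|u\|\le\varrho\}\times R_j\subset\OO$ for all $j$. Second, $u\ne sK(u,\xi)+(1-s)L(\xi)u$ whenever $s\in[0,1]$, $(u,\xi)\in\overline\OO$, $\|u\|=\varrho$, and either $\xi\notin\bigcup\operatorname{int}R_j$ or $u\in X_0$. By compactness, the second property, and (a) in the region $\|u\|\ge\varrho$, persist for $\Pi_nK$ and $\Pi_nL$ with large $n$. So we may assume that $X=X_0\oplus\C^d$ is finite dimensional, with weights $k_1,\dots,k_d\ge1$.

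Put $\pi(u_0,\zeta):=(u_0,\zeta_1^{k_1},\dots,\zeta_d^{k_d})$, and let $S^1$ act freely on $\zeta\ne0$ by scalar multiplication. The quotient
$$
\{(u_0,\zeta,\xi):\ \zeta\ne0,\ \|\pi(u_0,\zeta)\|\ge\varrho,\ (\pi(u_0,\zeta),\xi)\in\OO\}/S^1
$$
is an oriented manifold of dimension $\dim X+1$ with boundary $\{\|\pi\|=\varrho\}$. The map $(I-K)\circ\pi$ is a section of an oriented vector bundle of rank $\dim X$ over it, and its zero set is compact. Hence the algebraic number of zeros on the boundary is zero.

These zeros lie over the interiors of the $R_j$. Over $R_j$, deform $I-K$ to $I-L$. Then deform $I-L$ to a family which is constant on $X_0$ and equals $\operatorname{diag}(a_1(\xi),\dots,a_d(\xi))$ on $\C^d$, where the $a_i$ have nondegenerate and pairwise distinct zeros. This can be done without creating zeros over $\d R_j$ or in $X_0$, because loops in a complex general linear group are classified by the winding number of the determinant.

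Each zero of $a_i$ now gives one zero of the section, located at $u_0=0$ and $\zeta_l=0$ for $l\ne i$. Up to a universal sign, its multiplicity is $s_j\prod_{l\ne i}k_l$ times the local degree of $a_i$. Summing, we get $\sum_k\Sigma_k/k=0$.

The same argument applies in the subspace fixed by $\Z_l\subset S^1$. It gives $\sum_{k\in l\Z}\Sigma_k/k=0$ for every $l\ge1$. Only finitely many $\Sigma_k$ are nonzero, so all of them vanish by descending induction.
\end{proof}

\subsection{The viscous problem and its local indices}

Take $X:=X^{15/8}$ with the action by time shifts, and let $\Pi_n$ retain the Fourier modes with $|k|,|j|\le n$. For $u\in X$ the functions $\d_tu$, $\d_xu$ and $\d_x^2u$ are continuous. For $\eps>0$, the $\eps$-solutions are the fixed points of
$$
K_\eps(u,\xi):=(D_\eps+1)^{-2}\big(2D_\eps u+u+\d_x\sigma(\d_xu)+b(x,\la,u,u_\theta,D_\eps u,\d_xu)\big).
$$
The bracket is a continuous map into $X^0$, bounded on bounded sets. It is differentiable at $u=0$, and its derivative is norm continuous in $\xi$. The operator $(D_\eps+1)^{-2}$ is an isomorphism $X^0\to X^2$ which depends continuously on $\om$, and $X^2\subset X$ is compact. So $K_\eps$ and its derivative $L_\eps$ fit the setting of Lemma~\ref{lem:abs}.

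For fixed $\eps>0$, a set of $\eps$-solutions which is bounded in $\mathcal Y$ is bounded in $X$. Indeed, \eqref{energy} bounds $\d_xw$ in $L^2$. Then \eqref{sys} bounds $v$ in $X^1$, and $D_\eps u=v$ bounds $u$ in $X^2$.

\begin{lemma}\label{lem:loc}
Let $\xi_0$ be a Hopf point and $k\ge1$. There are arbitrarily small rectangles $R$ centered at $\xi_0$ with the following property. For all small $\eps>0$ and large $n$, the sign and the $k$th winding number of Lemma~\ref{lem:abs}, formed with $L_\eps$ and $R$, equal $\iota(\xi_0)$ and $\chi_k(\xi_0)$.
\end{lemma}

\begin{proof}
We work in the subspace of $H^2(\T;\C)$ given by \eqref{sym}. Put
$$
B_\eps:=\eps^2\d_x^4-\d_x^2+1,\qquad G(\mu,\la):=T(\mu,\la)-B_0 .
$$
The operator $G$ is compact from $H^2$ to $L^2$. On the mode $e^{ikt}$, with $\mu=ik\om$, we have
$$
I-L_\eps=(\mu+1-\eps\d_x^2)^{-2}\big(B_\eps+G-\eps(2\mu-b_5)\d_x^2\big).
$$
Hence the determinant in question equals $\Delta(ik\om,\la)$ times a continuous nonvanishing factor, which is positive for $k=0$. Here
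$$
\Delta(\mu,\la):=\det\Big(I+\Pi_nB_\eps^{-1}\big(G(\mu,\la)-\eps(2\mu-b_5)\d_x^2\big)\Big).
$$
As $\eps\to0$ and $n\to\infty$, the operators $\Pi_nB_\eps^{-1}:L^2\to H^2$ stay bounded and converge strongly to $B_0^{-1}$. Since $G$ is compact, the operator under the determinant converges in norm to $B_0^{-1}T(\mu,\la)$, locally uniformly in $(\mu,\la)$. At $\mu=0$ this proves the assertion about $\iota$.

Choose a small $\varrho>0$ such that, at $\la_0$, the only possible eigenvalue in
$$
\Gamma:=\{0\le\operatorname{Re}\mu\le\varrho,\ |\operatorname{Im}\mu-k\om_0|\le\varrho\}
$$
is $ik\om_0$. For small $\de$, the operator $T$ is invertible on all edges of the box $\Gamma\times[\la_0-\de,\la_0+\de]$. It is also invertible on all faces except possibly the faces $\la=\la_0\pm\de$ and $\operatorname{Re}\mu=0$. For small $\eps$ and large $n$, $\Delta$ does not vanish on the edges or on these good faces.

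By the operator Rouch\'e theorem \cite{GS}, the total algebraic multiplicity of the eigenvalues of an analytic Fredholm family inside a contour is stable under small norm perturbations. So the numbers of zeros of $\Delta(\cdot,\la_0\pm\de)$ in $\Gamma$ differ by $\chi_k(\xi_0)$.

The winding numbers of $\Delta$ along the oriented boundaries of the six faces add up to zero. Hence the winding number for the face $\operatorname{Re}\mu=0$ is $\chi_k(\xi_0)$, with the standard orientation of the $(\om,\la)$-plane. This face defines $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

Suppose that (i) and (ii) fail. By Lemma~\ref{lem:comp}, $\CC$ is compact. Its stationary members form a compact set of Hopf points, so there are finitely many, $\xi_1,\dots,\xi_m$. Choose disjoint closed discs $V_j$ centered at $\xi_j$ on which \eqref{diss} holds and which contain no other characteristic point. In particular, zero is not an eigenvalue at any point of $V_j$.

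\emph{Step 1: an isolating neighborhood.} By Lemma~\ref{lem:small}, nonzero stationary solutions do not accumulate at $\{0\}\times V_j$. Therefore the set $\mathcal E$ of stationary entropy solutions outside $\{0\}\times\bigcup\operatorname{int}V_j$ is closed. It is disjoint from $\CC$.

Fix $\de>0$ smaller than the distance between $\CC$ and $\mathcal E$. The set $\ZZ_\de$ of points of $\ZZ$ at distance at most $\de$ from $\CC$ is compact. In a compact metric space, a component can be separated from a disjoint closed set by an open and closed set \cite{Wh}. So there is a relatively open and closed set $\CC'\subset\ZZ_\de$ which contains $\CC$ and contains no point at distance exactly $\de$ from $\CC$. It is invariant under time shifts, because orbits are connected.

Let $\Omega$ be a small metric neighborhood of $\CC'$ in $\mathcal Y$. It is open, bounded and invariant, and
\begin{equation}\label{iso}
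\CC\subset\Omega,\qquad\d\Omega\cap\ZZ=\emptyset,\qquad\overline\Omega\cap\mathcal E=\emptyset .
\end{equation}
Fix $k\ge1$ and choose rectangles $R_j\subset V_j$ as in Lemma~\ref{lem:loc}, with $\{0\}\times R_j\subset\Omega$.

The map $(u,\xi)\mapsto(u,(\d_xu,D_\eps u),\xi)$ is continuous from $X\times\Xi$ to $\mathcal Y$. Let $\OO_\eps$ be the preimage of $\Omega$, intersected with $\{\|u\|_X<r_\eps\}$. Here $r_\eps$ is so large that all $\eps$-solutions in $\overline\Omega$ satisfy $\|u\|_X<r_\eps$.

\emph{Step 2: condition (a) holds for small $\eps$.} Suppose that there are nonzero $\eps_n$-solutions on $\d\Omega$ with $\eps_n\to0$. By Lemma~\ref{lem:comp}, a subsequence converges to an entropy solution on $\d\Omega$. By \eqref{iso}, this limit is stationary, and hence equals $(0,\xi)$ with $\xi\in V_j\setminus\{\xi_j\}$ for some $j$. Lemma~\ref{lem:small} shows that $\xi$ is characteristic, a contradiction.

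Suppose next that there are nonzero stationary $\eps_n$-solutions in $\overline\Omega$ with $\eps_n\to0$. A subsequence converges to a stationary entropy solution, which by \eqref{iso} equals $(0,\xi)$ with $\xi\in V_j$. By Lemma~\ref{lem:small}, zero is an eigenvalue there, again a contradiction.

\emph{Step 3: condition (b) holds for small $\eps$.} If $(0,\xi)\in\overline{\OO_\eps}$, then $\xi\in\bigcup V_j$ by \eqref{iso}. Suppose that (b) fails along a sequence $\eps_n\to0$. Then the linearized viscous problems have nonzero solutions, which we scale so that they tend to zero. Lemma~\ref{lem:small} for the linearized problem yields a characteristic point in some $V_j\setminus\operatorname{int}R_j$, or the eigenvalue zero at a point of some $R_j$. Both are impossible.

Lemmas~\ref{lem:abs} and~\ref{lem:loc} now give \eqref{sum}. This proves Theorem~\ref{thm:main}.\qed

\medskip
To prove Corollary~\ref{cor}, let $(\om_n,\la_n)\to(\om_0,\la_0)$, where $ik_n\om_n$ is an eigenvalue at $\la_n$ with eigenfunction $\phi_n$. Apply Lemma~\ref{lem:small} to small multiples of the solutions $\operatorname{Re}(e^{ik_nt}\phi_n)$ of the linearized problem. The limit is nonzero, so $k_n=\pm1$ along a subsequence by (A2). By (A1) and (A3), $(\om_n,\la_n)=(\om_0,\la_0)$ for large $n$ in this subsequence. So $(\om_0,\la_0)$ is a Hopf point, and $\chi_1=\pm1$.

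If it were not a limit of non-stationary solutions, it would be an isolated point of $\ZZ$, contradicting \eqref{sum}. The last assertion follows from \eqref{sum} with $k=1$.\qed

\section{Strings with delayed feedback}\label{sec:string}

In this section we prove Theorem~\ref{thm:string}. Put $\ell:=\sup|f'|$. The reflection replaces $f(s)$ by $-f(-s)$ on part of $\T$. This function satisfies the same hypotheses, and we keep the letter $f$ for it.

\subsection{A priori estimates}

For an entropy solution, \eqref{energy} and \eqref{virial} with $h=1$ give
\begin{equation}\label{two}
\gamma\|v\|_2^2\le-\av{f(u_\theta)v},\qquad\av{\sigma(w)w}=\|v\|_2^2-\av{f(u_\theta)u}.
\end{equation}

\begin{lemma}\label{lem:apriori}
The only stationary solution is $u=0$. Non-stationary entropy solutions satisfy $\om\tau\notin2\pi\Z$ and $\om\le\ell/\gamma$. Their Lipschitz norms are bounded as long as $\om$ is bounded away from zero.
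\end{lemma}

\begin{proof}
For stationary $u$, the identity in \eqref{two} gives $\av{\sigma(w)w}\le0$, so $u=0$. If $\theta\in2\pi\Z$, then $\av{f(u_\theta)v}=0$, so $v=0$.

Let $\bar u(x)$ be the time average of $u$. Then $\av{f(\bar u)v}=0$, and Wirtinger's inequality yields
$$
\gamma\|v\|_2^2\le\ell\|u-\bar u\|_2\|v\|_2\le(\ell/\om)\|v\|_2^2 .
$$
Hence $\om\le\ell/\gamma$ if $v\ne0$.

By \eqref{two} we also have $\|v\|_2\le(\ell/\gamma)\|u\|_2$, and therefore $\av{\sigma(w)w}\le C\|u\|_2^2\le C\|w\|_2^2$. Since $\sigma$ is superlinear, $\|w\|_2$ and $\|u\|_2$ are bounded by a constant.

To bound $A(z)$, test the entropy inequality for $\eta_p$ with $e^{p\gamma u/2}$. (This corresponds to shifting the velocity by a multiple of $u$, as for the telegraph equation; cf.\ \cite{Fe}.) With $\Lambda_p:=E_p'/(pE_p)$ we get
$$
\frac\gamma2\big\langle e^{p\gamma u/2}\eta_p\,(v+w\Lambda_p(w))\big\rangle\le\ell\|u\|_\infty\av{e^{p\gamma u/2}\eta_p}.
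$$
By Claim~\ref{cl1}, $(\log E_p)''=p^2(c^2-\Lambda_p^2)\ge0$. Since $\log E_p(0)=0$, it follows that
$$
w\Lambda_p(w)\ge p^{-1}\log E_p(w)\ge|\Phi(w)|-C/p .
$$
Here $C$ may depend on the solution, but not on $p$. By \eqref{e1}, the probability measures with density proportional to $e^{p\gamma u/2}\eta_p$ concentrate, as $p\to\infty$, where $N+\gamma u/2$ is close to its essential supremum. Hence
$$
\esssup(N+\gamma u/2)\le(2\ell/\gamma+\gamma/2)\|u\|_\infty .
$$
The same applies to $-u$, so $A(z)\le(2\ell/\gamma+\gamma)\|u\|_\infty$.

If $\om$ is bounded below, the Lipschitz constant of $u$ is thus at most $C\|u\|_\infty$. Then $|u|\ge\|u\|_\infty/2$ on a disc of fixed radius, and so $\|u\|_\infty\le C\|u\|_2\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:string}}

The eigenvalues are the zeros of the functions $\mu^2+\gamma\mu+\kappa_j+\beta e^{-\mu\tau}$. Zero is never an eigenvalue, and $\iota=1$. Put $p_j(\nu):=\kappa_j-\nu^2+i\gamma\nu$. For $\nu>0$, the number $i\nu$ is an eigenvalue if and only if, for some $j$,
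$$
|p_j(\nu)|=\beta,\qquad e^{i\nu\tau}=-\beta/p_j(\nu).
$$
The first equation has only finitely many solutions $(j,\nu)$, and they satisfy $\nu\le\beta/\gamma\le\ell/\gamma$. The second implies $\nu\tau\notin\pi\Z$. Thus all characteristic points are Hopf points, and none of them lies on $\{\om\tau\in2\pi\Z\}$.

By Lemmas~\ref{lem:small} and~\ref{lem:apriori}, every stationary member of $\ZZ$ is a Hopf point. Moreover, each component of $\ZZ$ lies in one of the strips
$$
\mathcal S_l:=\{2\pi l<\om\tau<2\pi(l+1)\}.
$$

Fix $l\ge1$. Each solution $(j,\nu)$ gives exactly one point $(\nu,\tau)\in\mathcal S_l$ at which $i\nu$ is an eigenvalue, and there $\tau<2\pi(l+1)/\nu_*$. As in Lemma~\ref{lem:loc}, its contribution to $\chi_1$ is the local degree of $p_j(\om)+\beta e^{-i\om\tau}$. This is the local degree of
$$
(\om,\tau)\mapsto\big(\log(|p_j(\om)|/\beta),\ \om\tau+\arg(-p_j(\om))-\mathrm{const}\big),
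$$
which equals the local degree of the scalar function $|p_j|-\beta$ at $\nu$. Consequently, the sum of $\chi_1$ over $\mathcal S_l$ is the number of indices $j$ for which $|p_j(\nu)|<\beta$ for small $\nu>0$. This number is positive because $\beta>\kappa_1$.

By Theorem~\ref{thm:main}, the component of one of these points is unbounded. If $\tau$ were bounded on it, then $\om>2\pi l/\tau$ would be bounded below, and Lemma~\ref{lem:apriori} would make the component bounded. So $\tau$ is unbounded on it, and (i) follows by connectedness. Assertion (ii) is the case $l=1$.

For (iii), fix $\tau$ and consider the integers $l$ with $\nu_*\tau/(4\pi)\le l\le\nu_*\tau/(2\pi)-1$. By (i) they give at least $\nu_*\tau/(4\pi)-2$ members of $\ZZ$ with delay $\tau$ and pairwise different frequencies $\om>\nu_*/2$. The trivial ones have $\om=\nu/k$ with one of the finitely many roots $\nu$, so their number is bounded independently of $\tau$.

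A non-stationary solution of \eqref{string} with minimal period $T_0$ satisfies $2\pi/T_0\le\ell/\gamma$ by Lemma~\ref{lem:apriori}. It can occur only with the frequencies $\om=2\pi/(jT_0)$, $j=1,2,\dots$. Hence it is counted at most $2\ell/(\gamma\nu_*)$ times. This proves (iii).\qed

\section{Other boundary conditions}\label{sec:other}

\subsection{Extensions of Theorem \ref{thm:main}}

Two Dirichlet or two Neumann conditions are treated by odd or even reflection at both ends. The statement and the proof of Theorem~\ref{thm:main} do not change.

For periodic boundary conditions, let $b$ be continuous and $2\pi$-periodic in $x$, take $\T=\R/2\pi\Z$, and drop \eqref{sym}. Condition \eqref{diss} is replaced by
$$
\int_\T(b_5+b_6)\,dx<0,\qquad\int_\T(b_5-b_6)\,dx<0 .
$$
The proof of Theorem~\ref{thm:main} used the reflection symmetry only in Lemma~\ref{lem:small}, to show that $\gamma_\pm>0$ and that $h$ is continuous. Now the first fact is assumed and the second is automatic.

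If, in addition, $b$ does not depend on $x$, the whole argument can be carried out in the class of traveling waves $u(t,x)=U(x-t)$. This class is closed and is invariant under time shifts, $K_\eps$ and $\Pi_n$. The space $X_k$ is then spanned by $e^{ik(t-x)}$. Characteristic points, $\chi_k$ and $\iota$ are defined by restricting $T$, for the $k$th mode, to the line spanned by $e^{-ikx}$.

\subsection{Example: proof of Theorem \ref{thm:shock}}

For \eqref{roll} we have
$$
T(ik\om,\la)e^{-ikx}=\big(k^2(1-\om^2)-\tfrac34+ik(\om-\la)\big)e^{-ikx},
$$
and the dissipativity condition is $|\la|<1$. The characteristic points are $\om=\la=\sqrt{1-3/(4k^2)}$, $k\ge1$. So $\xi_1=(\frac12,\frac12)$ is a Hopf point. The zero for $k=1$ is nondegenerate, whence $\chi_1(\xi_1)=\pm1$.

Let $U(x-t)$ be a nonzero $C^1$ solution. With $w=U'$, $a:=1-\om^2$ and $G(w):=aw+w^3$, the equation reads
\begin{equation}\label{tw}
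G(w)'=-\tfrac34U+(\la-\om)w .
\end{equation}
Integration shows that $U$ has mean zero, so $U$ has a positive maximum. If $a<0$, then near this maximum $w$ is $C^1$, and at the maximum $U''=-3U/(4a)>0$. This is impossible. Hence $\om\le1$, and $G$ is a homeomorphism.

The function $\frac a2w^2+\frac34w^4$ is a $C^1$ function of $G$ with derivative $w$. Therefore
$$
H:=\tfrac38U^2+\tfrac a2w^2+\tfrac34w^4\quad\mbox{satisfies}\quad H'=(\la-\om)w^2 .
$$
By periodicity, $\la=\om$ and $H$ is constant. Testing \eqref{tw} with $U$ gives
$$
\int(aw^2+w^4)=\tfrac34\int U^2\le\tfrac34\int w^2 .
$$
Hence $\om\ge\frac12$. With $\alpha:=\max|w|$, the minimal period of $U$ is
$$
\mathcal T(a,\alpha)=\frac8{\sqrt3}\int_0^1\frac{(a+3\alpha^2s^2)\,ds}{\sqrt{(1-s^2)\big(a+\frac32\alpha^2(1+s^2)\big)}} .
$$
This function extends continuously to all $a,\alpha\ge0$. It satisfies $\mathcal T(a,0)=4\pi\sqrt{a/3}$ and $\mathcal T(a,\alpha)\ge\alpha/C$. Since $A(z)=\om\alpha+\Phi(\alpha)$, the number $\alpha$ depends continuously on the solution in the metric \eqref{dist}.

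Let $\CC_0$ be the component of $\xi_1$ in the set of $C^1$ members of $\ZZ$. Let $\CC_1\subset\CC_0$ consist of $\xi_1$ and the nonzero members with minimal period $2\pi$.

The set $\CC_1$ is closed in $\CC_0$. Indeed, a limit of its points satisfies $\om=\la$ and $\mathcal T=2\pi$, and if $\alpha=0$ this forces $\om=\frac12$. The set $\CC_1$ is also open in $\CC_0$. Indeed, $\mathcal T$ takes only the values $2\pi/n$ on nonzero members, and by Lemma~\ref{lem:small} no other trivial solution near $\xi_1$ belongs to $\ZZ$.

Thus $\CC_0=\CC_1$. This set is bounded, because $\frac12\le\om=\la\le1$ and $\alpha\le2\pi C$ on it. Its only stationary member is $\xi_1$.

If the component of $\xi_1$ in $\ZZ$ consisted of $C^1$ solutions, it would coincide with $\CC_0$. Then (i) and (ii) of Theorem~\ref{thm:main} would fail, and \eqref{sum} would give $\chi_1(\xi_1)=0$. This contradiction shows that the component contains solutions with discontinuous gradient.\qed

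\end{document}
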